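\documentclass[twocolumn,10pt,floatfix]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\nn}{\nonumber}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Self-tuning bidirectional Otto engines: Carnot efficiency and optimal work at unknown bath temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Energy levels that do not couple to the work sink can let a quantum Otto engine exceed the standard Otto efficiency, or run in reverse, provided the bath temperatures suit its spectrum. We show how to remove this proviso. If each bath obeys a fixed selection rule, a single $d$-level engine approaches Carnot efficiency, for large $d$, at all pairs of unequal temperatures in any given compact set, whichever bath is the hotter. Its work per cycle is at least $(T_h-T_c)\ln d-(3T_h-T_c)\ln\ln d-O(1)$, and we prove that both coefficients are optimal. The engine uses no measurement, external feedback or coherence. Five levels already suffice to beat the Otto efficiency both before and after the two baths are exchanged. We also prove that no engine whose baths thermalize it completely can survive such an exchange, and we find the exact work--efficiency frontier of those engines.
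\end{abstract}

\maketitle

The Otto cycle is a standard testing ground for the effects of a discrete spectrum on a heat engine \cite{Geva92,Kieu04,Quan07}. When all energy gaps scale with a control parameter $\lambda$, switched between $\lambda_a$ and $\lambda_b<\lambda_a$, its efficiency is $\eta_0=1-\lambda_b/\lambda_a$. Thomas and Johal found that a spin--spin coupling can raise this value \cite{Thomas11}. De Oliveira and Jonathan traced the gain to `idle' levels, which do not depend on $\lambda$, and showed that these also allow work to be produced in the opposite sense of rotation \cite{Oliveira20}. Later studies treated nonadiabatic strokes \cite{Cherubim22} and majorization criteria \cite{Sonkar24}. In all these cycles, the effects depend on a match between the spectrum and the temperatures. The same is true of the highly degenerate $d$-level engines of Refs.~\cite{AJM08,AHMG13}, which approach Carnot efficiency with work close to $(T_h-T_c)\ln d$, but must be designed for known hot and cold temperatures $T_h,T_c$. Adaptation to unknown temperatures has been obtained in three-level engines, through feedback onto a structural degree of freedom \cite{ABMM16} or with thermometers and a programmed controller \cite{Khanahmadi21}. To our knowledge, no engine with a fixed design has been shown to approach the ultimate limits on work and efficiency over a whole range of temperatures.

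In this article, we construct such an engine from the level structure of Ref.~\cite{Oliveira20} and one further ingredient: each bath connects only certain groups of levels. Levels that do no net work then steer the population into the part of the spectrum that suits the actual temperatures. The engine works in both senses of rotation, with efficiency tending to the Carnot value in each. We show that the extra ingredient is necessary, and we determine how much work is lost by not knowing the temperatures.

\textbf{Otto cycles} --
A medium with $d$ levels alternates between two isochoric strokes, with Hamiltonians $H_a,H_b$ and bath temperatures $T_j=1/\beta_j$ ($j=a,b$; $k_B=1$). These are separated by two unitary strokes. Bath $j$ may obey a selection rule, which splits the eigenstates of $H_j$ into \emph{sectors} with projectors $\Pi^j_s$. It then equilibrates each sector separately:
\begin{equation}\label{eq:iso}
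\rho\mapsto\sum_s \Tr(\Pi^j_s\rho)\,\gamma^j_s,\qquad
\gamma^j_s=\frac{\Pi^j_s e^{-\beta_jH_j}}{\Tr \Pi^j_s e^{-\beta_jH_j}}.
\end{equation}
For the populations, this is the long-time limit of any rate equation with detailed balance whose allowed transitions have these sectors as connected components. A single sector means \emph{complete} thermalization.

By an \emph{engine} we mean a choice of Hamiltonians, unitary strokes and sectors, none of which may change with the temperatures. The average absorbed heats $Q_a,Q_b$ and the work $W=Q_a+Q_b$ are evaluated in a periodic state. The labels $h,c$ refer to the hotter and the colder of $a,b$, and we write $\Delta T=T_h-T_c$, $\eta=W/Q_h$ and $\eta_C=\Delta T/T_h$. Every engine satisfies $W\le\Delta T\ln d$ and $Q_h\le T_h\ln d$ (Appendix A). Hence, for $W>0$,
\begin{equation}\label{eq:etaW}
\eta\ \ge\ \eta_C\,\frac{W}{\Delta T\ln d},
\end{equation}
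so nearly maximal work implies nearly Carnot efficiency.

Our upper bounds apply to all engines. Those we construct have the restricted form of Ref.~\cite{Oliveira20}: $H(\lambda)$ is diagonal in a fixed basis, and each level is either \emph{idle} (constant) or \emph{working} (proportional to $\lambda$). The values $\lambda_a>\lambda_b>0$ are arbitrary and given in advance. The unitary strokes then preserve populations at any speed.

Our basic unit, which we call a \emph{module}, is one working level $\alpha\lambda$ lying below $g$ degenerate idle levels of energy $\epsilon$. Any gaps $\omega_a,\omega_b>0$ can be obtained, by taking
\begin{equation}\label{eq:module}
\alpha=\frac{\omega_b-\omega_a}{\lambda_a-\lambda_b},\qquad
\epsilon=\frac{\lambda_a\omega_b-\lambda_b\omega_a}{\lambda_a-\lambda_b}.
\end{equation}
Under complete thermalization the idle levels have total population $u_j=(1+e^{\beta_j\omega_j}/g)^{-1}$ after isochore $j$, and
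\begin{equation}\label{eq:Wmodule}
W=(\omega_h-\omega_c)(u_h-u_c),\qquad \eta=1-\frac{\omega_c}{\omega_h}.
\end{equation}

This simple system settles how far the efficiency gain can be pushed with complete thermalization. In Appendix A we prove that \emph{every} such $d$-level engine is matched or beaten, in work and efficiency at once, by a module with $g=d-1$. The degenerate spectrum is the one identified for maximum work in Refs.~\cite{AJM08,AHMG13}. Here it is shown to give the entire work--efficiency frontier, and by Eq.~(\ref{eq:module}) idle levels reach this frontier in either sense of rotation, for any $\eta_0$.

Bidirectional operation, however, has a strict limit. Let $W_+$ and $W_-$ be the outputs of one engine at $(T_a,T_b)=(T_h,T_c)$ and $(T_c,T_h)$, respectively. With complete thermalization,
\begin{equation}\label{eq:nogo}
W_++W_-\le0 .
\end{equation}
The ordinary and counter-rotating regimes of Refs.~\cite{Oliveira20,Cherubim22} therefore always require different pairs of baths.

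\textbf{Model} --
Selection rules lift this restriction. Take $\lambda_a=2$, $\lambda_b=1$, so $\eta_0=1/2$, and five levels grouped into three \emph{blocks}:
\begin{equation}
X_1=\{-5,-2\lambda\},\quad X_2=\{E\},\quad X_3=\{-2\lambda,-1\}.
\end{equation}
Block $X_3$ has gaps $(\omega_a,\omega_b)=(3,1)$, and block $X_1$ has gaps $(1,3)$. On its own, each is an engine of efficiency $2/3$ if $T_h>3T_c$, but $X_3$ needs $a$ to be the hot bath and $X_1$ needs $b$. In the opposite situation each consumes work. The idle level $X_2$ serves as a bridge. Bath $a$ has sectors $X_1\cup X_2$ and $X_3$, while bath $b$ has sectors $X_1$ and $X_2\cup X_3$.

Let $Z^j_i$ be the partition function of block $X_i$ in isochore $j$. In the limit cycle the block populations $P_i$ are constant, and they satisfy $P_2/P_1=Z^a_2/Z^a_1$ and $P_3/P_2=Z^b_3/Z^b_2$ (Appendix B). Thus
\begin{equation}\label{eq:ratio}
\frac{P_3}{P_1}=\frac{Z^b_3}{Z^a_1}\;e^{(\beta_b-\beta_a)E}.
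\end{equation}
For large $E$ the population gathers in $X_3$ if $T_a>T_b$, and in $X_1$ if $T_b>T_a$. In both cases this is the block that produces work.

For example, let $E=1$, $e^{\beta_h}=2$ and $e^{\beta_c}=32$. Per unit population, the correct block absorbs $Q_h=8/33$ and yields $W=16/99$. The wrong block absorbs $Q_h=\mu<1/3$ and yields $W=-2\mu$. By Eq.~(\ref{eq:ratio}), the correct block is favored by a factor $352$ when $a$ is hot, and by a larger factor when $b$ is hot. In both orientations, therefore,
\begin{equation}
\eta>\frac{506}{771}>0.65,\qquad W>0.15 .
\end{equation}
If we replace the gaps $3$ and $1$ by $\omega$ and $(1-\eta_*)\omega$, the same argument gives $\eta\to\eta_*$ in both orientations as $E\to\infty$, with non-vanishing work, for any $0<\eta_*<\eta_C$.

\textbf{Physical Interpretation} --
In the limit cycle the bridge carries no heat and does no work. Its population must nevertheless be consistent with both baths, and the hotter bath lifts population onto it more easily than the colder one. The system is thus driven towards the block that reaches the bridge only through the cold bath. This is a discrete form of Landauer's blowtorch effect \cite{Landauer75}, which is also known to select states in chemical networks \cite{Busiello21}.

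An idle bridge compares $\beta_a$ with $\beta_b$. Other bridges make other comparisons. A working level compares $\lambda_a\beta_a$ with $\lambda_b\beta_b$, and together these two can resolve the \emph{ratio} of the temperatures. An idle doublet adds a nonlinear response, which resolves their \emph{scale}. We can therefore arrange many modules in a chain, each designed for a different pair of temperatures, and let the bridges between them select the appropriate one.

\textbf{Efficiency} --
Let $K$ be any compact set of pairs $(T_a,T_b)$ of positive, unequal temperatures. It may contain pairs on both sides of the line $T_a=T_b$. In Appendix B we construct, for every large $d$, one chain of $d$ levels such that, at \emph{all} points of $K$,
\begin{equation}\label{eq:main}
W\ge\Delta T\ln d-(3T_h-T_c)\ln\ln d-O(1).
\end{equation}
This is our main result. By Eq.~(\ref{eq:etaW}), it implies
\begin{equation}\label{eq:maineta}
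\eta\ge\eta_C-O\!\left(\frac{\ln\ln d}{\ln d}\right)
\end{equation}
uniformly on $K$. In particular, for large $d$ the engine beats $\eta_0$ at every point of $K$ where the Second Law allows this by some fixed margin. Selection rules are needed on \emph{both} baths: if even one thermalizes completely, then $W_++W_-\le\Delta T\ln d$, about half of what Eq.~(\ref{eq:main}) delivers.

Neither coefficient in Eq.~(\ref{eq:main}) can be improved. In Appendix C we prove that any engine, with arbitrary Hamiltonians, unitary strokes and sectors, satisfies
\begin{align}\label{eq:converse}
W\le{}&\Delta T\ln d-(3T_h-T_c)\ln\ln d\nn\\
&+O(\ln\ln\ln d)
\end{align}
on all of $K$ except a set whose area vanishes as $d\to\infty$.

For an engine designed for known temperatures, the optimal second coefficient is instead $T_h+T_c$. Ignorance of the temperatures therefore costs $2\Delta T\ln\ln d$ per cycle, to leading order. The reason is a counting argument. A nearly optimal module tolerates errors of order $1/\ln d$ in each temperature. About $(\ln d)^2$ modules are needed to cover $K$, and they must share the $d$ available levels.

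\textbf{Discussion} --
We have shown that the efficiency gain and bidirectional operation found in Ref.~\cite{Oliveira20} can both be taken to their thermodynamic limits, in a single engine and without knowledge of the temperatures. The logarithmic cost per unknown parameter resembles the redundancy of universal codes \cite{Rissanen84}. Related forms of universality are known for work extraction from unknown states \cite{Watanabe25} and from data tapes \cite{Merhav26}, where there is a single bath of known temperature.

Some limitations should be noted. Our results concern the limit cycle and the work per cycle, not power. The five-level model needs of order $e^{\beta_hE}$ cycles to adapt. The long chains converge from any initial state, but we have no useful bound on how fast, and work may be consumed in the meantime. The selection rules are assumed exact. The states remain energy-diagonal but, unlike those of Ref.~\cite{Oliveira20}, need not be passive. Finally, Eq.~(\ref{eq:converse}) assumes isochores of the form (\ref{eq:iso}), and does not cover partial relaxation with temperature-dependent rates. Finding the best compromise between efficiency and adaptation time is an open problem.

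\appendix

\section{General bounds and complete thermalization}

\subsection{Entropy balance}

Let $S$ be the von Neumann entropy, $D$ the relative entropy and $F_T(\rho)=\Tr H\rho-TS(\rho)$. If $\gamma_T$ is the Gibbs state of $H$, then
\begin{equation}\label{eq:free}
TD(\rho\|\gamma_T)=F_T(\rho)-F_T(\gamma_T)\ge0 .
\end{equation}
Suppose a state $\rho$ enters an isochore. Put $P_s=\Tr\Pi_s\rho$, $\rho_s=\Pi_s\rho\Pi_s/P_s$ and $D_s=D(\rho_s\|\gamma_s)$. Define $\sigma_s=S(\gamma_s)-S(\rho_s)$ for the hot bath and $\sigma_s=S(\rho_s)-S(\gamma_s)$ for the cold one. Let $\sigma_h,D_h$ and $\sigma_c,D_c$ be the corresponding averages with weights $P_s$. By Eq.~(\ref{eq:free}),
\begin{equation}\label{eq:heats}
Q_h=T_h(\sigma_h-D_h),\qquad Q_c=-T_c(\sigma_c+D_c).
\end{equation}
Let $S_h,S_c$ be the entropies after the hot and cold isochores. The unitary strokes preserve entropy, and the pinching $\rho\mapsto\sum_s\Pi_s\rho\Pi_s$ does not lower it. Hence
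\begin{equation}\label{eq:sigma}
\sigma_h\le S_h-S_c\le\sigma_c ,
\end{equation}
and so
\begin{equation}\label{eq:balance}
W\le\Delta T\,\sigma_h-T_hD_h-T_cD_c .
\end{equation}
Since $\sigma_h\le S_h\le\ln d$, we obtain $W\le\Delta T\ln d$ and $Q_h\le T_h\ln d$. We also see that $W>0$ requires $Q_c<0<Q_h$.

\subsection{The work--efficiency frontier}

\textbf{Result 1}: Suppose both baths thermalize completely, and a $d$-level engine delivers $W>0$ at efficiency $\eta$. Then some module with $g=d-1$ delivers at least this work, with at least this efficiency, at the same temperatures.\medskip

\emph{Proof of Result 1}: Let $p_n,q_n$ be the Gibbs populations after the hot and cold isochores, each in decreasing order. Among states with a given spectrum, the passive one has the least energy \cite{ABN04}. Thus $Q_h\le T_h\mathcal A$ and $-Q_c\ge T_c\mathcal B$, where
\begin{align}
\mathcal A&=\sum_n(q_n-p_n)\ln p_n=S(p)-S(q)-D(q\|p),\nn\\
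\mathcal B&=\sum_n(q_n-p_n)\ln q_n=S(p)-S(q)+D(p\|q).\nn
\end{align}
Equality holds for a module. Our engine has $\mathcal A=\mathcal A_0>0$, and it suffices to find a module with no smaller $\mathcal A$ and no larger $\mathcal B$.

Minimize $\mathcal B$ over all pairs of probability vectors with $\mathcal A\ge\mathcal A_0$. (A similar optimization, for one relative entropy, appears in Ref.~\cite{Reeb15}.) A minimizer exists because $D$ is lower semicontinuous. Both relative entropies are finite there, so $p$ and $q$ have the same support. On this support, the Fritz John multiplier conditions give $\mu_0,\mu_1\ge0$, not both zero, such that $\mu_0\mathcal B-\mu_1\mathcal A$ is stationary under the normalization constraints. With $x_n=p_n/q_n$,
\begin{align}
\mu_1\ln p_n-\mu_0\ln q_n-\mu_1/x_n&=C_1,\nn\\
\mu_0\ln q_n-\mu_1\ln p_n-\mu_0x_n&=C_2 .\nn
\end{align}
Adding these shows that $\mu_0x_n+\mu_1/x_n$ is constant, so $x_n$ takes at most two values. It takes exactly two, since $p\ne q$. The second condition reads
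\[
(\mu_0-\mu_1)\ln q_n=C_2+\mu_0x_n+\mu_1\ln x_n .
\]
Its right side is strictly increasing in $x_n$. Hence $\mu_0\neq\mu_1$, and $q_n$ and $p_n$ are determined by $x_n$.

The support thus consists of two uniformly populated classes. Let $u_h>u_c$ be the total $p$- and $q$-weights of the class with $x_n>1$, and let $g\le d-1$ be its size divided by that of the other class. Then
\begin{align}
\mathcal A&=(u_h-u_c)\ln\frac{g(1-u_h)}{u_h},\nn\\
\mathcal B-\mathcal A&=(u_h-u_c)\ln\frac{u_h(1-u_c)}{u_c(1-u_h)} .\nn
\end{align}
Replace $g$ by $d-1$. This does not lower $\mathcal A$, and leaves $\mathcal B-\mathcal A$ unchanged. Then raise $u_c$ towards $u_h$ until $\mathcal A$ regains its previous value, which does not raise $\mathcal B-\mathcal A$. The resulting populations are those of a module with gaps $\omega_j=T_j\ln[(d-1)(1-u_j)/u_j]$. These are positive because $\mathcal A>0$ and $u_c<u_h$ $\square$

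\subsection{Exchanging the baths}

\textbf{Result 2}: (i) If both baths thermalize completely, then $W_++W_-\le0$. (ii) If one of them does, then $W_++W_-\le\Delta T\ln d$.\medskip

\emph{Proof of Result 2}: (i) The work extracted in each unitary stroke depends only on the temperature of the preceding isochore. So $W(T_a,T_b)$ is a function of $T_a$ plus a function of $T_b$, and
\[
W_++W_-=W(T_h,T_h)+W(T_c,T_c).
\]
Both terms on the right are nonpositive, by Eq.~(\ref{eq:balance}) with $\Delta T=0$.

(ii) Let $b$ be the bath in question, and let $\gamma_T$ and $F_T$ refer to $H_b$. The system leaves this bath in the state $\gamma_{T_b}$ and returns in some state $\rho$. By Eqs.~(\ref{eq:heats}) and (\ref{eq:sigma}), $Q_a\le T_a[S(\rho)-S(\gamma_{T_b})]$. Hence
\[
W\le F_{T_a}(\gamma_{T_b})-F_{T_a}(\rho)\le F_{T_a}(\gamma_{T_b})-F_{T_a}(\gamma_{T_a}).
\]
Adding this bound for the two orientations, the energies cancel and we obtain $\Delta T[S(\gamma_{T_h})-S(\gamma_{T_c})]\le\Delta T\ln d$ $\square$

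\section{Construction of the self-tuning engine}

\subsection{Chains and valves}

A \emph{chain} is a sequence of disjoint blocks of levels $X_1,X_2,\dots$. Bath $a$ has sectors $X_1\cup X_2,\ X_3\cup X_4,\dots$, and bath $b$ has sectors $X_1,\ X_2\cup X_3,\ X_4\cup X_5,\dots$. A last block without a partner is a sector by itself. Put $R_i=Z^a_i/Z^b_i$, and let $j(i)=a$ for even $i$ and $j(i)=b$ for odd $i$.\medskip

\textbf{Result 3}: The populations of a chain converge to a unique limit cycle. In it, the block populations are constant, with
\begin{equation}\label{eq:chain}
P_i\propto Z_i^{j(i)}\prod_{l<i}R_l^{(-1)^l}.
\end{equation}
Each heat, and the work, is the average with weights $P_i$ of its values for the separate blocks under complete thermalization.\medskip

\emph{Proof of Result 3}: Eq.~(\ref{eq:chain}) gives $P_{i+1}/P_i=Z^j_{i+1}/Z^j_i$, where $j$ is the bath that joins $X_i$ to $X_{i+1}$. Each isochore therefore preserves all $P_i$, and leaves a Gibbs distribution within each block. This is a periodic state with the stated heats. The stochastic matrix for a full cycle has a positive diagonal, and it is irreducible because the chain is connected. Uniqueness and convergence follow from the Perron--Frobenius theorem $\square$\medskip

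We call the right side of Eq.~(\ref{eq:chain}) the \emph{weight} of $X_i$. A \emph{valve} is a pair of adjacent blocks, $Y$ in the even position and $Y'$ in the odd one. Inserting a valve preserves the parity of all other positions, and multiplies the weights of all later blocks by $R_Y/R_{Y'}$. We use the following valves, where $x,y$ are arbitrary real numbers and $E$ is large:
\begin{center}
\begin{tabular}{ccc}
$Y$ & $Y'$ & $\ln(R_Y/R_{Y'})$\\ \hline
$\{E\}$ & $\{E+x\}$ & $x(\beta_a-\beta_b)$\\
$\{E\lambda\}$ & $\{(E+y)\lambda\}$ & $y(\lambda_a\beta_a-\lambda_b\beta_b)$\\
$\{E,E+1\}$ & $\{E\}$ & $\phi$\\
$\{E\}$ & $\{E,E+1\}$ & $-\phi$
\end{tabular}
\end{center}
Here $\phi=\psi(\beta_a)-\psi(\beta_b)$ and $\psi(z)=\ln(1+e^{-z})$. Valves have three useful properties.

(V1) They do no net work, since each of their blocks is either idle or a single level.

(V2) Their factors do not depend on $E$, while their own weights vanish as $E\to\infty$, uniformly on $K$. To see this, let $Y_1,Y_2$ be the two blocks in order of position, with $j=j(Y_1)$ and $j'=j(Y_2)$. Up to a factor independent of $E$, their weights are $Z^j_{Y_1}$ and $Z^j_{Y_1}Z^{j'}_{Y_2}/Z^{j'}_{Y_1}$. The last ratio is independent of $E$, and $Z^j_{Y_1}\to0$.

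(V3) Define $\mathbf f=(\beta_a,\beta_b,\phi)$. For any $\mathbf v\in\mathbb R\times\mathbb R\times\mathbb Z$, the factor $e^{\mathbf v\cdot\mathbf f}$ can be produced by valves with $4+3|v_3|$ levels in total. This holds because the first two rows of the table are linearly independent forms when $\lambda_a\ne\lambda_b$.

\subsection{Resolving the temperatures}

In this appendix we label points of $K$ by $\beta=(\beta_a,\beta_b)$. The unit vector $\mathbf n=\mathbf f/|\mathbf f|$ determines $\beta$. More precisely, there are constants $0<m_-<m_+$ such that, for all $\beta,\kappa\in K$,
\begin{equation}\label{eq:lip}
m_-|\beta-\kappa|\le|\mathbf n(\beta)-\mathbf n(\kappa)|\le m_+|\beta-\kappa| .
\end{equation}
Indeed, $\phi(x\beta)/x=\int_{\beta_b}^{\beta_a}\psi'(xz)\,dz$. Since $\psi''>0$, for $\beta_a\neq\beta_b$ and $x>0$ we have
\begin{equation}\label{eq:ray}
\frac{d}{dx}\frac{\phi(x\beta)}{x}=\int_{\beta_b}^{\beta_a}z\,\psi''(xz)\,dz\ne0 .
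\end{equation}
If $\mathbf n(\kappa)=\mathbf n(\beta)$, then $\kappa=x\beta$ and $\phi(x\beta)/x=\phi(\beta)$, which forces $x=1$. If the derivative of $\mathbf n$ vanishes along some direction, then the derivative of $\mathbf f$ along it is parallel to $\mathbf f$. That direction must be radial, with $\beta\cdot\nabla\phi=\phi$, contradicting Eq.~(\ref{eq:ray}) at $x=1$. So $\mathbf n$ is a smooth injective immersion on the open set of positive pairs with $\beta_a\ne\beta_b$. Such a map is bi-Lipschitz on compact subsets, which is Eq.~(\ref{eq:lip}).

\subsection{The engine}

From now on we write
\[
\ell=\ln d,\qquad t=\ln\ln d .
\]
All implied constants depend only on $K$ and, in this appendix, on $\lambda_a,\lambda_b$.\medskip

\textbf{Result 4}: For every sufficiently large $d$ there is a chain of $d$ idle and working levels whose limit cycle satisfies, everywhere on $K$,
\[
W\ge\Delta T\,\ell-(3T_h-T_c)\,t-O(1).
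\]

\emph{Proof of Result 4}: We choose the modules, connect them with valves, and evaluate the work.

(i) \emph{Modules.} Choose a maximal set of design points $\kappa^1,\dots,\kappa^N\in K$ whose mutual distances exceed $m_-/(2m_+\ell)$. Every $\beta\in K$ lies within this distance of some design point. Since $K$ is a bounded planar set, $N\le C\ell^2$ for a constant $C$. Put
\[
g=\left\lfloor \frac{d}{2C\ell^2}\right\rfloor,\qquad L=\ln g=\ell-2t+O(1).
\]
To each design point $\kappa$ we assign a module with $g$ idle levels and gaps
\begin{equation}\label{eq:gaps}
\omega_h=\frac{L-\ln L}{\kappa_h},\qquad \omega_c=\frac{L+\ln L}{\kappa_c},
\end{equation}
where $h,c$ refer to the hotter and colder bath at $\kappa$. By Eq.~(\ref{eq:module}), all its energies are $O(\ell)$. Its work and its $\ln Z^j$ are therefore $O(\ell)$ throughout $K$.

Call the module \emph{tuned} to $\beta$ if $|\beta-\kappa|\le1/\ell$. For large $d$, the points $\beta$ and $\kappa$ then have the same hot bath, and
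\begin{align}
\beta_h\omega_h&=L-\ln L+O(1),\nn\\
\beta_c\omega_c&=L+\ln L+O(1).\nn
\end{align}
Hence $u_h=1-O(1/L)$ and $u_c=O(1/L)$. By Eq.~(\ref{eq:Wmodule}), a tuned module delivers
\begin{align}
W_{\rm tuned}&=\Delta T\,L-(T_h+T_c)\ln L+O(1)\label{eq:tuned}\\
&=\Delta T\,\ell-(3T_h-T_c)\,t+O(1).\nn
\end{align}

(ii) \emph{Valves.} First place the $N$ modules in a chain with no valves. By Eq.~(\ref{eq:chain}), their weights $w_i$ satisfy $|\ln w_i|=O(N\ell)=O(\ell^3)$ on $K$. Let $\mathbf v_i$ be the vector $\ell^6\mathbf n(\kappa^i)$ with its third component rounded to an integer, and let $\mathbf v_0=0$. Just before module $i$, insert valves with total factor $e^{(\mathbf v_i-\mathbf v_{i-1})\cdot\mathbf f}$. The weight of module $i$ becomes $w_ie^{\mathbf v_i\cdot\mathbf f}$.

By (V3), the valves contain $O(N\ell^6)=O(\ell^8)$ levels. The modules contain $N(g+1)\le d/2+O(\ell^2)$, so the total is less than $d$ for large $d$. The remaining levels are made idle, with energy $E$, and form a final block. This block does no work, and its weight also vanishes as $E\to\infty$. By (V2), we can fix a finite $E$ such that the population outside the modules is at most $1/d$ everywhere on $K$. The engine is now fully specified, without reference to the actual temperatures.

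(iii) \emph{Selection.} Fix $\beta\in K$, and let $\kappa^*$ be the nearest design point. By Eq.~(\ref{eq:lip}), $|\mathbf n(\kappa^*)-\mathbf n(\beta)|\le m_-/(2\ell)$. If module $i$ is not tuned, then $|\mathbf n(\kappa^i)-\mathbf n(\beta)|>m_-/\ell$. For unit vectors, $\mathbf n\cdot\mathbf n'=1-|\mathbf n-\mathbf n'|^2/2$, so
\[
[\mathbf n(\kappa^*)-\mathbf n(\kappa^i)]\cdot\mathbf f(\beta)\ge\frac{3m_-^2}{8\ell^2}\,|\mathbf f(\beta)| .
\]
Now $|\mathbf f|$ is bounded away from zero on $K$, and the rounding changes each $\mathbf v_i\cdot\mathbf f$ by $O(1)$. For some constant $c_0>0$, therefore,
\[
P_i/P_*\le\exp[-c_0\ell^4+O(\ell^3)] .
\]
For large $d$ the untuned modules together hold population at most $1/d$, and the tuned ones at least $1-2/d$. The untuned modules change the work by $O(\ell/d)$, and by (V1) the valves do not change it. The claim follows from Result 3 and Eq.~(\ref{eq:tuned}) $\square$

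\section{Optimality}

\textbf{Result 5}: For large $d$, every $d$-level engine has the following properties, in any periodic state. The implied constants depend only on $K$.
\begin{itemize}
\item[(i)] At every point of $K$,
\[
W\le\Delta T\,\ell-(T_h+T_c)\,t+O(\ln t).
\]
\item[(ii)] Outside a subset of $K$ of area at most $2/t$ in the $(T_a,T_b)$ plane,
\[
W\le\Delta T\,\ell-(3T_h-T_c)\,t+O(\ln t).
\]
\end{itemize}
Bound (i) is attained up to $O(\ln t)$ at any chosen point by a single module with $g=d-1$, by the first line of Eq.~(\ref{eq:tuned}). Bound (ii) is attained up to $O(\ln t)$ by Result 4.\medskip

\emph{Proof of Result 5}: We treat the part of $K$ where $T_a>T_b$; the other part is symmetric. We need only consider points where $W\ge\Delta T\,\ell-(3T_h-T_c)t$, since elsewhere both claims hold. At such points Eq.~(\ref{eq:balance}) gives
\[
\Delta T(\ell-\sigma_h)+T_hD_h+T_cD_c\le3T_ht .
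\]
All three terms are nonnegative, and $\sigma_c\ge\sigma_h$. Hence $\ell-\sigma_h$, $\ell-\sigma_c$, $D_h$ and $D_c$ are all $O(t)$.

Call a sector \emph{resonant at temperature $T$} if, with its bath at $T$, some incoming state $\rho_s$ gives
\begin{equation}\label{eq:resonant}
\sigma_s\ge\ell-t^2,\qquad D_s\le t^2 .
\end{equation}
Here $\sigma_s$ has the sign convention of Appendix A, which depends on whether the bath is the hot or the cold one. Since $\ell-\sigma_s$ and $D_s$ are nonnegative, Markov's inequality shows that, in each isochore, the actual incoming states satisfy Eq.~(\ref{eq:resonant}) in sectors of total population $1-O(1/t)$. In any such sector, one of the two states $\rho_s,\gamma_s$ has entropy at most $t^2$, and the other at least $\ell-t^2$.

\emph{Dissipation in a resonant sector.} Denote these states by $\tau_-$ and $\tau_+$, respectively. Let $\Pi$ project onto the eigenvectors of $\tau_-$ with eigenvalue at least $d^{-1/2}$. Its rank is at most $d^{1/2}$. From the definition of $\Pi$, and by pinching $\tau_+$,
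\begin{align}
S(\tau_-)&\ge\tfrac{\ell}{2}\Tr(1-\Pi)\tau_-,\nn\\
S(\tau_+)&\le\ln2+\ell-\tfrac{\ell}{2}\Tr\Pi\tau_+ .\nn
\end{align}
So the measurement $\{\Pi,1-\Pi\}$ distinguishes the two states, with both error probabilities at most $\delta=2(t^2+1)/\ell$. By monotonicity of the relative entropy, in either order of its arguments,
\[
D_s\ge(1-\delta)\ln(1/\delta)-\ln2=t-O(\ln t).
\]
Averaging over sectors gives $D_h,D_c\ge t-O(\ln t)$. With Eq.~(\ref{eq:balance}) and $\sigma_h\le S_h$,
\begin{equation}\label{eq:WS}
W\le\Delta T\,S_h-(T_h+T_c)\,t+O(\ln t).
\end{equation}
Since $S_h\le\ell$, this proves (i).

\emph{Width of a resonance.} Let $\gamma_T,\gamma_{T'}$ be Gibbs states of one sector. Using Eq.~(\ref{eq:free}) at both temperatures,
\begin{align}
TD(\rho\|\gamma_T)&\ge F_T(\rho)-F_T(\gamma_{T'})\nn\\
&\ge(T-T')\,[S(\gamma_{T'})-S(\rho)] .\nn
\end{align}
Suppose the sector is resonant at both $T$ and $T'$. Label them so that $T>T'$ for a sector of the hot bath, and $T<T'$ for a sector of the cold bath. Let $\rho$ be a state satisfying Eq.~(\ref{eq:resonant}) at $T$. In both cases we obtain
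\[
Tt^2\ge|T-T'|\,(\ell-2t^2).
\]
Among the temperatures occurring in $K$, those at which sector $s$ is resonant therefore lie in an interval $I_s$ of length $w=C't^2/\ell$, for a constant $C'$.

\emph{Counting levels.} Let $V$ be the unitary stroke from $a$ to $b$, and define the projectors
\[
\Lambda_a(T)=\sum_{s:\,T\in I_s}\Pi^a_s,\qquad
\Lambda_b(T)=\sum_{s:\,T\in I_s}V^\dagger\Pi^b_sV .
\]
Each satisfies $\int\Lambda_j(T)\,dT\le w\,\mathbb I$. The operator $\Gamma=\Lambda_a(T_a)\Lambda_b(T_b)\Lambda_a(T_a)$ obeys $0\le\Gamma\le\mathbb I$ and $\Tr\Gamma=\Tr\Lambda_a\Lambda_b$, so
\[
\iint\Tr\Gamma\;dT_a\,dT_b\le w^2d .
\]
Hence $\Tr\Gamma\le tw^2d$ outside a set of area at most $1/t$.

Consider a point outside this set, and let $\rho$ be the state after the hot isochore. We showed above that $\Tr\rho\Lambda_a$ and $\Tr\rho\Lambda_b$ are both $1-O(1/t)$. Since $\rho$ commutes with $\Lambda_a$,
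\[
\Tr\rho\Gamma\ge\Tr\rho\Lambda_b-\Tr\rho(1-\Lambda_a)=1-O(1/t).
\]
Put $y=-\ln(tw^2)=2t-O(\ln t)$, which is positive for large $d$. The Gibbs variational principle and the inequality $e^{y\Gamma}\le\mathbb I+e^y\Gamma$ give
\[
S(\rho)+y\Tr\rho\Gamma\le\ln\Tr e^{y\Gamma}\le\ln(2d).
\]
Thus $S_h\le\ell-2t+O(\ln t)$. Substituting this in Eq.~(\ref{eq:WS}), and adding the exceptional areas for the two parts of $K$, we obtain (ii) $\square$

\end{document}
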